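# A proof of the staircase conjectures for the thermodynamic Bethe ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermodynamic Bethe ansatz equations of the staircase models of Al. Zamolodchikov, Martins, and Dorey and Ravanini. For a large resonance parameter, their effective central charge was predicted to pause at the central charges of a whole series of conformal field theories. We prove this for every simply laced Lie algebra and every level, with exponential error bounds. We also prove that the crossovers converge to the massless flows between these theories, and that the resulting approximation is uniform over all length scales. For every value of the resonance parameter, we show that the effective central charge is strictly monotone and we identify its infrared and ultraviolet limits. The proofs combine an order-preserving form of the equations, a weighted $L^1$ contraction, and a nonlocal Hamiltonian identity.

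**2020 Mathematics Subject Classification.** Primary: 45G15, 82B23; Secondary: 33B30, 81T17, 81T40.

## 1 Introduction

The thermodynamic Bethe ansatz (TBA) describes the ground state of an integrable field theory on a circle through nonlinear convolution equations on the real line [14, 15]. Its main output is the effective central charge, a function of the circumference whose limits identify the conformal field theories at the two ends of a renormalization group trajectory. In 1991, Al. Zamolodchikov [17] found a scalar equation whose effective central charge appears to visit *every* unitary minimal model on the way. Similar "roaming" trajectories were soon proposed for other series of conformal field theories [10, 3, 4].

All these models fit into one system. Let $\mathfrak g$ be a simply laced simple Lie algebra of rank $\rho$ and Coxeter number $h$, so that $\dim\mathfrak g=\rho(h+1)$. Let $G$ be the adjacency matrix of its Dynkin diagram and $m$ its Perron–Frobenius vector,
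$$Gm=\lambda m,\qquad \lambda=2\cos(\pi/h),\qquad \min_a m_a=1 .$$
Let $\Psi$ be the matrix kernel with Fourier transform $\widehat\Psi(\xi)=(2\cosh(\pi\xi/h)-G)^{-1}$. Fix integers $1\le s\le k$. The unknowns $\varepsilon^i:\mathbb R\to\mathbb R^\rho$, $i\in\mathbb Z/k\mathbb Z$, solve
$$\varepsilon^i=\nu^i+\Psi*\big(GL^i-L^{i-1}(\cdot-\tau)-L^{i+1}(\cdot+\tau)\big),\qquad L^i_a=\log\big(1+e^{-\varepsilon^i_a}\big), \tag{1.1}$$
where
$$\nu^i(x)=\big(\delta_{i,0}\,e^{-x}+\delta_{i,s}\,e^{x-y}\big)m. \tag{1.2}$$
Here $\tau\ge0$ is the resonance parameter, and $y=2\log(2/r)$ encodes the dimensionless circumference $r$. The effective central charge is
$$c(y,\tau)=\frac3{\pi^2}\sum_i\int_{\mathbb R}\nu^i\cdot L^i\,dx. \tag{1.3}$$
This is the system of [4, §2], with the rapidity shifted by $y/2$ and the kernels in Fourier form. Signs and normalization are those of Example 1.1. We write
$$c_p=\frac{p\dim\mathfrak g}{p+h},\qquad c_{p,q}=c_p+c_q-c_{p+q}$$
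for the central charges of the Wess–Zumino–Witten model $\mathfrak g_p$ and of the coset $\mathfrak g_p\times\mathfrak g_q/\mathfrak g_{p+q}$.

**Example 1.1 (Zamolodchikov's staircase).** For $\mathfrak g=A_1$, $k=1$ and $\theta=x-y/2$, the system reads
$$\varepsilon(\theta)=r\cosh\theta-\frac1{2\pi}\int\Big(\frac1{\cosh(\theta-\theta'-\tau)}+\frac1{\cosh(\theta-\theta'+\tau)}\Big)\log\big(1+e^{-\varepsilon(\theta')}\big)\,d\theta' .$$
This is the sinh-Gordon TBA equation at complex coupling. The prediction of [17] is that $c$ develops plateaux at $1-6/(p(p+1))$, $p=3,4,\dots$, as $\tau\to\infty$.

**Example 1.2 (Toda staircases).** For $k=1$ and general $\mathfrak g$, one obtains the models of Martins [10] and of Dorey and Ravanini [3]. The predicted plateaux are those of the $W_{\mathfrak g}$-minimal models.

**Example 1.3 (Spiral staircases).** For general $k$ and $s$, Dorey and Ravanini [4] predicted that, for $l\ge1$ with $l\equiv s \pmod k$,
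$$\lim_{\tau\to\infty}c(z\tau,\tau)=c_{k,l}\qquad\text{whenever } l-k<z<l, \tag{1.4}$$
and that the limit is $c_{k-s,s}$ for $z<s-k$. This contains the first two predictions.

The evidence for (1.4) consists of numerical solutions and a formal calculation [17, 3, 4]; see [5, 11] for later accounts. The calculation assumes that the solution is made of separated kinks and is nearly constant between them, and then applies the dilogarithm method [15, 9]. Dorey and Ravanini single out this near constancy as their key assumption and state that it is unproved [4, §§3, 5]. The required dilogarithm identities have been established by Kirillov [8] in type $A$ and by Nakanishi [12] in general. Existence and uniqueness for various TBA equations are studied in [14, 6, 7]. We know of no previous proof of (1.4), even for Example 1.1.

Two features of (1.1) cause difficulty. The equation is critical: in Example 1.1 the kernel has mass one, and no constant solution exists when $\nu$ is dropped. Moreover, the range of the interaction grows with $\tau$, so it is comparable to the distance between the kinks.

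**Outline of main results.** Section 2 shows that (1.1) has exactly one solution with bounded $L$. It also proves an a priori bound in terms of $y/(1+\tau)$ alone, and a locality estimate that replaces the assumption of near constancy. Section 3 derives a Hamiltonian identity and evaluates a single kink.

Section 4 contains the main results. Theorem 4.1 proves (1.4) in the form
$$|c(y,\tau)-c_{k,l}|\le C\,l^{12}e^{-D/(k+l)},\qquad D=\min\{y-(l-k)\tau,\ l\tau-y\}\ge0,$$
where $C$ depends only on $\mathfrak g$ and $k$. Theorem 4.2 identifies the crossovers with the massless flows of [16, 13]. Theorem 4.3 shows that, for every $\tau\ge0$, the function $c(\cdot,\tau)$ increases strictly from $c_{k-s,s}$ to $c_k$. Corollary 4.4 shows that the concatenated massless flows approximate $c$ on the whole axis, with error $O((\log\tau/\tau)^2)$. Section 5 returns to the examples.

## 2 Existence and locality

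### 2.1 Setup

Constants $C$ depend only on $\mathfrak g$ and $k$, unless stated otherwise. Inequalities and scalar functions act on vectors componentwise. We set $\mathsf L(t)=\log(1+e^{-t})$ and $\mathsf L(+\infty)=0$.

**Kernels.** Let $\varphi(x)=h/(4\pi\cosh(hx/2))$, so that $\widehat\varphi(\xi)=1/(2\cosh(\pi\xi/h))$. Since $e^{-\eta|x|}=\min(e^{\eta x},e^{-\eta x})$, we have, for $0\le\eta<h/2$,
$$\varphi*e^{\pm\eta x}=\frac{e^{\pm\eta x}}{2\cos(\pi\eta/h)},\qquad \varphi*e^{-\eta|x|}\le\frac{e^{-\eta|x|}}{2\cos(\pi\eta/h)}. \tag{2.1}$$
Expanding the symbol gives $\Psi=\sum_{n\ge0}\varphi^{*(n+1)}G^n$. Thus $\Psi$ is even, symmetric and entrywise nonnegative, and
$$\Psi m=\psi m,\qquad \psi=\sum_{n\ge0}\lambda^n\varphi^{*(n+1)}=\varphi+\lambda\varphi*\psi .$$
By (2.1), $\psi e^{3|x|/4}$ is integrable. Since $\varphi\le Ce^{-|x|}$ and $|\varphi'|\le h\varphi/2$, it follows that
$$\Psi_{ab}+|\Psi'_{ab}|+|\psi'|\le C\psi,\qquad \psi(x)\le Ce^{-3|x|/4}. \tag{2.2}$$

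**Cycles and chains.** Writing $\varepsilon=\nu+w$, we consider
$$w=\Psi*(GL-AL),\qquad L=\mathsf L(\nu+w), \tag{2.3}$$
under the following standing assumption.

**Hypothesis (S).** *The system is of one of two kinds.*

1. *A cycle: $i\in\mathbb Z/k\mathbb Z$, $(Af)^i=f^{i-1}(\cdot-\tau)+f^{i+1}(\cdot+\tau)$, and $\nu$ is given by (1.2). We put $N=1+y_+/(1+\tau)$.*
2. *A chain $(\alpha,\beta)$: the index runs over the integers $\alpha<j<\beta$, and $(Af)^j=f^{j-1}+f^{j+1}$ with $f^\alpha=f^\beta=0$. Each $\nu^j$ is a nonnegative combination of $e^{-x}m$ and $e^xm$. We put $N=\beta-\alpha\ge2$.*

By a solution we mean a bounded continuous $w$ satisfying (2.3). Equivalently, $\varepsilon$ is continuous and $L$ is bounded. If $\|w\|_\infty\le M$ and $M\ge1$, then (2.2), $|\nu'|\le\nu$ and $|\mathsf L'(t)|\le\min(1,e^{-t})$ give
$$0\le L\le2M,\qquad |w'|+|L'|\le CM. \tag{2.4}$$

**The order-preserving form.** Following the "universal" form of the TBA equations, see [13], define
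$$\mathcal T_\nu w=\varphi*\big(G(w+L)-AL\big),\qquad L=\mathsf L(\nu+w).$$
The map $\mathcal T_\nu$ preserves order, because $-1<\mathsf L'<0$. Moreover,
$$w-\Psi*(GL-AL)=(1+G\Psi*)(w-\mathcal T_\nu w), \tag{2.5}$$
and $1+G\Psi*$ is the inverse of $1-G\varphi*$ on bounded functions. Hence the solutions are the fixed points of $\mathcal T_\nu$. A bounded continuous $w$ is a *supersolution* if $w\ge\mathcal T_\nu w$, and a *subsolution* if $w\le\mathcal T_\nu w$.

### 2.2 Comparison and a priori bounds

**Lemma 2.1 (Comparison).** *Let $w$ be a supersolution for $\nu$, and let $\tilde w$ be a subsolution for $\tilde\nu\le\nu$, with the same $A$. Then $\nu+w\ge\tilde\nu+\tilde w$.*

*Proof.* Put $\delta=\nu+w-\tilde\nu-\tilde w$. By the mean value theorem, $L-\tilde L=-\vartheta\delta$ componentwise. Here $0<\vartheta\le\vartheta_*<1$, since $\nu+w$ and $\tilde\nu+\tilde w$ are bounded below.

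We have $\nu-\tilde\nu\ge\varphi*G(\nu-\tilde\nu)$. Indeed, equality holds for $h>2$ by (2.1), while $G=0$ for $h=2$. Therefore
$$\delta\ge\varphi*\big(G((1-\vartheta)\delta)+A(\vartheta\delta)\big). \tag{2.6}$$
The negative part $u=\delta_-$ is bounded and satisfies $u\le\varphi*(G((1-\vartheta)u)+A(\vartheta u))$. Take the scalar product with $e^{-\eta|x|}m$, integrate, and sum over the index. For $S=\sum_i\int e^{-\eta|x|}m\cdot u^i$, we obtain from (2.1) that
$$S\le\frac{(1-\vartheta_*)\lambda+2\vartheta_*\cosh(\eta\tau)}{2\cos(\pi\eta/h)}\,S,$$
where $\tau=0$ for a chain. Since $\lambda<2$, the factor is less than one for small $\eta>0$. Hence $u=0$. ∎

The constant $w_0=\lambda m/(2-\lambda)$ is a supersolution, because $\mathsf L(\nu+w_0)\le m$.

**Lemma 2.2 (A priori bound).** *Every supersolution $w\le w_0$ satisfies $\|w\|_\infty\le CN^2$.*

*Proof.* Set
$$M=2+\|w\|_\infty,\qquad \mu=w+L,\qquad f^i=\psi*(m\cdot L^i),\qquad P=\varphi*A .$$
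Then $\mu=\log(e^w+e^{-\nu})\le C$. By (2.5), $w\ge\Psi*(GL-AL)$, and so $M\le C(1+\|f\|_\infty)$. The same inequality gives $m\cdot w\ge\lambda f-Af$, that is, $m\cdot L+\lambda f\le m\cdot\mu+Af$. Convolving with $\varphi$, we find
$$f\le\varphi*(m\cdot\mu)+Pf\le C+Pf. \tag{2.7}$$
The first inequality is an equality for solutions.

For a chain, the numbers $F_j=\sup f^j$ satisfy $F_j\le C+\frac12(F_{j-1}+F_{j+1})$ and $F_\alpha=F_\beta=0$. Thus $F_j\le C(j-\alpha)(\beta-j)$, which proves the claim.

For a cycle, $P$ is the transition operator of a random walk on $\mathbb Z/k\mathbb Z\times\mathbb R$. Its steps are $(i,x)\mapsto(i\pm1,x\pm\tau+\xi)$, with a fair common sign and an independent $\xi$ of density $2\varphi$. Let
$$Z=\{i=0,\ x\le-3\log M\}\cup\{i=s,\ x\ge y+3\log M\}.$$
We have $L^0\le\log2$ for $x\le-\log M$, $L^s\le\log2$ for $x\ge y+\log M$, and $L\le M$ everywhere. By (2.2), $f\le C$ on $Z$.

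Put $R=y_++3\log M+k(1+\tau)$. The displacement $X_n$ after $n$ steps is symmetric, and
$$\mathbb EX_n^2\ge n(1+\tau)^2/C,\qquad \mathbb EX_n^4\le Cn^2(1+\tau)^4 .$$
Choose $n\le CR^2/(1+\tau)^2$ with $\mathbb EX_n^2\ge2R^2$. By the Paley–Zygmund inequality, each of the events $X_n\ge R$ and $X_n\le-R$ has probability at least $1/C$. From any starting point, the walk therefore lies in $\{|x|\ge R\}$ at time $n$ with probability at least $1/C$. From there, at most $k-1$ steps with positive sign and $|\xi|\le1$ bring it into $Z$.

Thus $Z$ is reached within $n+k$ steps with probability at least $1/C$. Iterating (2.7) until the walk reaches $Z$ or has made $n+k$ steps, we get
$$\|f\|_\infty\le C(n+k)+(1-1/C)\|f\|_\infty .$$
Consequently $M\le CN^2+C\log^2M$, and hence $M\le CN^2$. ∎

**Theorem 2.3 (Existence and uniqueness).** *Under Hypothesis (S), equation (2.3) has exactly one solution, and $\|w\|_\infty\le CN^2$.*

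*Proof.* The iterates $\mathcal T_\nu^nw_0$ form a decreasing sequence of supersolutions, bounded by Lemma 2.2. By dominated convergence their limit is a fixed point of $\mathcal T_\nu$, and is therefore continuous. Uniqueness follows from Lemma 2.1. ∎

The staircase system is invariant under $(i,x)\mapsto(s-i,y-x)$. By uniqueness so is its solution, and (1.3) becomes
$$c(y,\tau)=\frac6{\pi^2}\int e^{-x}\,m\cdot L^0\,dx. \tag{2.8}$$

### 2.3 Locality

The next lemma shows that two nodes with large driving terms isolate the part of a system between them.

**Lemma 2.4 (Locality).** *Let $\tilde w$ solve the chain $(\alpha,\beta)$ with driving term $\tilde\nu$, and let $N=\beta-\alpha$. For $\alpha\le j\le\beta$, let $V^j:\mathbb R\to[0,\infty]^\rho$ and $W^j:\mathbb R\to\mathbb R^\rho$ be continuous, and put $L^j=\mathsf L(V^j+W^j)$. Assume that $|W^j|,|\tilde w^j|\le M$ with $M\ge N$, and that*
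$$W^j=\Psi*(GL^j-L^{j-1}-L^{j+1}),\qquad \alpha<j<\beta. \tag{2.9}$$
*Suppose that, for some $x_0\in\mathbb R$, some $D\ge0$, and all $x$,*
$$|V^j-\tilde\nu^j|\le2e^{|x-x_0|-D}m\quad(\alpha<j<\beta),\qquad V^\alpha,V^\beta\ge e^{D-|x-x_0|}m. \tag{2.10}$$
*Then $\delta^j=W^j-\tilde w^j$ satisfies*
$$|\delta^j(x)|+|(\delta^j)'(x)|\le CN^4M^2e^{(|x-x_0|-D)/N},\qquad\alpha<j<\beta. \tag{2.11}$$
*If, in addition, $x_0=0$, $\alpha<0<\beta$ and $V^0,\tilde\nu^0\ge e^{-x}m$, then*
$$\int e^{-x}|L^0-\tilde L^0|\,dx\le CN^4M^4e^{-D/N}. \tag{2.12}$$

*Proof.* For $\alpha<j<\beta$, write
$$L^j-\tilde L^j=-\vartheta^j\delta^j+E^j,\qquad 0\le\vartheta^j\le1,\qquad E^j=\mathsf L(V^j+\tilde w^j)-\mathsf L(\tilde\nu^j+\tilde w^j).$$
Then $|E^j|\le\min(2M,|V^j-\tilde\nu^j|)$. At the two ends put $\tilde L^j=0$ and $E^j=L^j$. Distinguishing $v\le2M$ from $v>2M$, one checks that $\mathsf L(v-M)\le\min(2M,4M^2/v)$ for $v>0$. With $\chi(x)=e^{-|x-x_0|/N}$, assumption (2.10) therefore yields
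$$\sum_{j=\alpha}^\beta|E^j|\le CM^2\min\big(1,e^{|x-x_0|-D}\big),\qquad \sum_{j=\alpha}^\beta\int\chi|E^j|\le CNM^2e^{-D/N}. \tag{2.13}$$

Subtracting the two equations in their order-preserving form gives
$$|\delta^j|\le\varphi*\Big(G\big((1-\vartheta^j)|\delta^j|\big)+\big(A(\vartheta|\delta|)\big)^j+G|E^j|+|E^{j-1}|+|E^{j+1}|\Big).$$
The sequence $g_j=\sin(\pi(j-\alpha)/N)$ satisfies $Ag=2\cos(\pi/N)g$. Test the last inequality with $g_j\chi m$. For $S=\sum_jg_j\int\chi\,m\cdot|\delta^j|$, we find
$$S\le\kappa S+CNM^2e^{-D/N},\qquad \kappa=\frac{\max\{\cos(\pi/h),\cos(\pi/N)\}}{\cos(\pi/(hN))}.$$
Since $hN\ge2\max(h,N)$, we have $1-\kappa\ge1/(CN^2)$. Since also $g_j\ge2/N$ for $\alpha<j<\beta$,
$$\sum_{j=\alpha}^\beta\int\chi\,|L^j-\tilde L^j|\le CN^4M^2e^{-D/N}.$$
Now (2.11) follows from (2.9), (2.2) and $e^{-3|x-t|/4}\le e^{|x-x_0|/N}\chi(t)$.

To prove (2.12), use $|L^0-\tilde L^0|\le|\delta^0|+|E^0|\le CN^4M^2e^{(x-D)/N}$ for $x\ge0$. For $x<0$, the mean value theorem gives
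$$|L^0-\tilde L^0|\le\min\big(1,e^{M-e^{-x}}\big)\big(|\delta^0|+|V^0-\tilde\nu^0|\big)\le CN^4M^2e^{-D/N}e^{-x}\min\big(1,e^{M-e^{-x}}\big).$$
It remains to note that $\int_1^\infty t\min(1,e^{M-t})\,dt\le CM^2$. ∎

When $W$ itself solves a chain, we put $V=+\infty$ and $W=0$ at the ends of that chain.

## 3 The Hamiltonian identity

### 3.1 A balance law

Write (2.3) as $w=\mathcal K*L$, where the matrix kernel $\mathcal K$ acts on all components $(i,a)$. It decays exponentially and satisfies $\mathcal K(-x)=\mathcal K(x)^T$. Let
$$\mathcal R(z)=-\frac12\int_0^z\Big(\frac{\log(1-t)}t+\frac{\log t}{1-t}\Big)dt$$
be the Rogers dilogarithm, with $\mathcal R(0)=0$ and $\mathcal R(1)=\pi^2/6$. For a solution, define
$$\mathcal B(x)=\iint_{u<x<v}\big(L'(u)\cdot\mathcal K(u-v)L(v)-L(u)\cdot\mathcal K(u-v)L'(v)\big)\,du\,dv$$
and
$$\mathcal H(x)=\sum_{i,a}\mathcal R\Big(\frac1{1+e^{\varepsilon^i_a(x)}}\Big)-\frac12\,\nu(x)\cdot L(x)-\frac12\,\mathcal B(x).$$
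The quadrant integral $\mathcal B$ is the boundary term in the nonlocal Noether theorem of Bakker and Scheel [1]. A related integration by parts is used in [3, Appendix A]. By (2.2),
$$|\mathcal B(x)|\le C\|L\|_\infty\int e^{-3|u-x|/4}|L'(u)|\,du, \tag{3.1}$$
where $C$ may also depend on $\tau$ or on the length of the chain.

**Lemma 3.1 (Hamiltonian identity).** *Every solution satisfies $\mathcal H'=-\nu'\cdot L$.*

*Proof.* The symmetry of $\mathcal K$ makes the integrand $b(u,v)$ of $\mathcal B$ antisymmetric. By (2.4), it is continuous and decays exponentially in $|u-v|$. Hence
$$\mathcal B'(x)=\int_x^\infty b(x,v)\,dv-\int_{-\infty}^xb(u,x)\,du=\int_{\mathbb R}b(x,v)\,dv=w\cdot L'-w'\cdot L .$$
A direct computation gives $\frac d{dt}\mathcal R\big(1/(1+e^t)\big)=\frac12(t\mathsf L'(t)-\mathsf L(t))$. The dilogarithm sum therefore has derivative $\frac12(\varepsilon\cdot L'-\varepsilon'\cdot L)$. Substituting $\varepsilon=\nu+w$ proves the claim. ∎

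### 3.2 The central charge of a kink

Consider a chain with $\nu=0$. By uniqueness and translation invariance its solution is constant. The numbers $Y^j_a=e^{\varepsilon^j_a}>0$ then satisfy
$$(Y^j_a)^2=\frac{\prod_b(1+Y^j_b)^{G_{ab}}}{(1+1/Y^{j-1}_a)(1+1/Y^{j+1}_a)},\qquad 1/Y^\alpha_a=1/Y^\beta_a=0 .$$
We use the following theorem of Nakanishi [12]: *every positive solution of this algebraic system satisfies*
$$\frac6{\pi^2}\sum_{j,a}\mathcal R\Big(\frac1{1+Y^j_a}\Big)=\frac{\rho N(N-1)}{N+h}=\rho N-c_N,\qquad N=\beta-\alpha. \tag{3.2}$$
Both sides vanish for the empty chain, $N=1$.

For $p,q\ge1$, the *kink* $(p,q)$ is the chain $(-p,q)$ with $\nu^j=\delta_{j,0}e^{-x}m$.

**Lemma 3.2 (Kinks).** *The solution of the kink $(p,q)$ satisfies $\frac6{\pi^2}\int e^{-x}m\cdot L^0\,dx=c_{p,q}$.*

*Proof.* By Lemma 3.1, the integral equals $\mathcal H(+\infty)-\mathcal H(-\infty)$.

Apply (2.11) with $\tilde\nu=0$ and $D=x_0\to+\infty$. It shows that $w$ tends to the constant solution and that $L'\to0$. By (3.1) and (3.2), $\frac6{\pi^2}\mathcal H(+\infty)=\rho(p+q)-c_{p+q}$.

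As $x\to-\infty$, we have $\varepsilon^0\to+\infty$, while $L^0$, $(L^0)'$ and $\nu^0\cdot L^0$ tend to zero. Apply (2.11) to the chains $(-p,0)$ and $(0,q)$, when nonempty, with $\tilde\nu=0$ and $D=-x_0$. This gives $\frac6{\pi^2}\mathcal H(-\infty)=(\rho p-c_p)+(\rho q-c_q)$. The difference of the two limits is $c_{p,q}$. ∎

## 4 The staircase

### 4.1 Plateaux

We unwind the cycle as in [4]. For the solution of (1.1) and $j\in\mathbb Z$, set $W^j(x)=w^{j\bmod k}(x+j\tau)$. Then (2.9) holds for every $j\in\mathbb Z$, with
$$V^j(x)=\big(\mathbf 1_{j\equiv0}\,e^{-x-j\tau}+\mathbf 1_{j\equiv s}\,e^{x+j\tau-y}\big)m. \tag{4.1}$$
All congruences are modulo $k$.

**Theorem 4.1 (Plateaux).** *Let $\tau\ge0$, $l\ge1$ and $l\equiv s$. If $D=\min\{y-(l-k)\tau,\ l\tau-y\}\ge0$, then*
$$|c(y,\tau)-c_{k,l}|\le C\,l^{12}e^{-D/(k+l)}. \tag{4.2}$$
*If $D=(s-k)\tau-y\ge0$, then*
$$|c(y,\tau)-c_{k-s,s}|\le Ce^{-D/k}. \tag{4.3}$$

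*Proof.* For (4.2), compare $W$ with the kink $(k,l)$, taking $x_0=0$. At the two ends,
$$V^{-k}\ge e^{k\tau-x}m,\qquad V^l\ge e^{x+l\tau-y}m .$$
An interior index $j\equiv0$ is either zero or at least $k$. An interior index $j\equiv s$ is at most $l-k$. Hence
$$0\le V^j-\delta_{j,0}e^{-x}m\le\big(e^{-x-k\tau}+e^{x+(l-k)\tau-y}\big)m,\qquad -k<j<l .$$
Since $D\le k\tau$, this verifies (2.10). Since $y\le l\tau$, Theorem 2.3 allows $M=C(k+l)^2$. Now (4.2) follows from (2.8), (2.12) and Lemma 3.2.

For (4.3) we have $y\le0$, so $\|w\|_\infty\le C$. If $s<k$, compare with the kink $(k-s,s)$. The interior driving terms agree exactly, and $V^{s-k},V^s\ge e^{x+D}m$, so the same argument applies. If $s=k$, then $c_{0,k}=0$, and
$$0\le c\le C\int e^{-x}\exp(-e^{-x}-e^{x-y})\,dx\le Ce^y\int e^{-2x}\exp(-e^{-x})\,dx=Ce^{-D}.\qquad∎$$

### 4.2 Crossovers

Call an integer $l$ *admissible* if $l\equiv s$ and $l\ge s-k$. For such $l$ and $t\in\mathbb R$, consider the chain $(-k,l+k)$ with
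$$\tilde\nu^j=\big(\delta_{j,0}e^{-x}+\delta_{j,l}e^{x-t}\big)m .$$
These are the TBA equations of the perturbed coset models [16, 13]. They describe a massless flow for $l\ne0$ and a massive one for $l=0$. By the symmetry $(j,x)\mapsto(l-j,t-x)$, their effective central charge is
$$\Gamma_l(t)=\frac3{\pi^2}\sum_j\int\tilde\nu^j\cdot\tilde L^j\,dx=\frac6{\pi^2}\int e^{-x}m\cdot\tilde L^0\,dx .$$

**Theorem 4.2 (Crossovers).** *For admissible $l$ and $|t|\le k\tau$,*
$$|c(l\tau+t,\tau)-\Gamma_l(t)|\le C(l+2k)^{12}\exp\Big(-\frac{k\tau-|t|}{l+2k}\Big). \tag{4.4}$$
*The function $\Gamma_l$ is nondecreasing, and $\Gamma_l(+\infty)=c_{k,l+k}$. Its limit at $-\infty$ is $c_{k,l}$ if $l\ge1$, and $c_{k-s,s}$ if $l=s-k$.*

*Proof.* By (4.1), $V^{-k}\ge e^{k\tau-x}m$ and $V^{l+k}\ge e^{x+k\tau-t}m$. For interior indices,
$$0\le V^j-\tilde\nu^j\le(e^{-x-k\tau}+e^{x-k\tau-t})m .$$
Thus (2.12) applies with $D=k\tau-|t|$ and $M=C(l+2k)^2$. This proves (4.4).

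Increasing $t$ decreases $\tilde\nu$, and hence increases $\tilde L^0$ by Lemma 2.1. To find the limits, apply (2.12) with $D=|t|$, and then Lemma 3.2. As $t\to+\infty$, compare with the kink $(k,l+k)$. As $t\to-\infty$, compare with the kink $(k,l)$ if $l\ge1$, and with the kink $(k-s,s)$ if $l=s-k<0$. For $l=0$, use the last estimate in the proof of Theorem 4.1. ∎

### 4.3 Monotonicity and the ultraviolet limit

Theorem 4.1 gives no information as $y\to\infty$ with $\tau$ fixed. In that regime we apply the Hamiltonian identity to the cycle itself.

**Theorem 4.3 (Ends of the trajectory).** *For every $\tau\ge0$, the function $y\mapsto c(y,\tau)$ is strictly increasing, and*
$$\lim_{y\to-\infty}c(y,\tau)=c_{k-s,s},\qquad \lim_{y\to+\infty}c(y,\tau)=c_k .$$

*Proof.* Let $y<\tilde y$, and let $\delta=\varepsilon-\tilde\varepsilon$ be the difference of the corresponding solutions. Lemma 2.1 gives $\delta\ge0$, and then (2.6) gives $\delta\ge\varphi*A(\vartheta\delta)$. Every component of $\delta^s$ tends to $+\infty$ as $x\to+\infty$. Going around the cycle, we obtain $\delta>0$ everywhere. Strict monotonicity follows from (2.8), and the limit at $-\infty$ follows from (4.3).

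For the rest of the proof, $y$ is large and constants may depend on $\tau$. Put $M=k+1+\|w\|_\infty$, so that $M\le Cy^2$. We use the notation $\mu,f,P$ of Lemma 2.2. Lemma A.1 in the appendix shows that
$$\mu\le C\omega,\qquad \omega(x)=\frac1{1+x_+^2}+\frac1{1+(y-x)_+^2}. \tag{4.5}$$

*Step 1: the tails.* We have $L^0\le\exp(M-e^{-x})$. If $k\ge2$, apply (2.11) to $W$ on the chain $(0,k)$, with $\tilde\nu=0$, $x_0\le-k\tau$ and $D=-x_0-k\tau$. Condition (2.10) follows from (4.1). As in Lemma 3.2, we conclude that
$$\frac6{\pi^2}\mathcal H(-\infty)=\rho k-c_k. \tag{4.6}$$
Since $M\le Cy^2$, the same estimates give $L\le C$ for $x\le-C\log y$. By reflection, $L\le C$ also for $x\ge y+C\log y$.

*Step 2: a logarithmic bound.* Let
$$\sigma=\varphi(\cdot-\tau)+\varphi(\cdot+\tau),\qquad \zeta(x)=\int_{|x|}^\infty(t-|x|)\sigma(t)\,dt. \tag{4.7}$$
Then $\sigma$ is an even probability density, $\zeta$ is positive and decays exponentially, and $\zeta''=\sigma-\delta_0$. Put $F=\sum_if^i$ and $U=\zeta*F$. Summing the equality case of (2.7) over $i$ gives
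$$-U''=F-\sigma*F=\sum_i\varphi*(m\cdot\mu^i)\le C\omega .$$
By Step 1, $U\le C$ outside an interval $(-R,y+R)$ with $R=C\log y$. The Dirichlet Green function of this interval, with pole at $t$, is at most $\min(t+R,y+R-t)$. Therefore
$$U\le C+C\int_{-R}^{y+R}\min(t+R,y+R-t)\,\omega(t)\,dt\le C\log^2y .$$
By (2.2), $|F'|\le CF$, so $F\le CU$. Hence $M\le C\log^2y$.

*Step 3: the boundary term.* Take $0\le\chi\le1$ supported in $[y/8,7y/8]$, equal to one on $[y/4,3y/4]$, and with $|\chi'|\le C/y$. Since $L+\mathcal K*L=\mu$, the symmetry of $\mathcal K$ gives
$$\int\chi L\cdot\big(\chi L+\mathcal K*(\chi L)\big)=\int\chi^2L\cdot\mu-\frac12\iint(\chi(u)-\chi(v))^2L(u)\cdot\mathcal K(u-v)L(v)\,du\,dv .$$
By (4.5) and $L\ge0$, the right-hand side is at most $CM^2/y$.

The symbol of $1+\mathcal K*$ is
$$\big(2\cosh(\pi\xi/h)-G\big)^{-1}\big(2\cosh(\pi\xi/h)-\widehat A(\xi)\big).$$
Here $G$ and $\widehat A(\xi)$ are commuting Hermitian matrices with $\|G\|<2$ and $\|\widehat A(\xi)\|\le2$. The symbol is therefore at least $\tanh^2(\pi\xi/2h)$. On the other hand, $\|\xi\widehat{\mathcal K}(\xi)\|\le C|\tanh(\pi\xi/2h)|$. Plancherel's theorem yields $\|\mathcal K'*(\chi L)\|_2^2\le CM^2/y$.

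On $[y/3,2y/3]$ we have $w'=\mathcal K'*(\chi L)+O(Me^{-y/C})$ and $|L'|\le|w'|+\nu$. Hence
$$\int_{y/3}^{2y/3}|L'|^2\,dx\le CM^2/y .$$
Together with (2.4) and (3.1), this gives $|\mathcal B(y/2)|\le CM^2y^{-1/2}\to0$.

*Step 4: conclusion.* At $x=y/2$, estimate (4.5) gives $\log(1+e^\varepsilon)=\nu+\mu\le Cy^{-2}$. Thus all $\rho k$ dilogarithms in $\mathcal H(y/2)$ tend to $\pi^2/6$. Also $\nu\cdot L\to0$ there, so $\frac6{\pi^2}\mathcal H(y/2)\to\rho k$. Finally, Lemma 3.1 and (2.8) give
$$\mathcal H(y/2)-\mathcal H(-\infty)=\int_{-\infty}^{y/2}\big(e^{-x}m\cdot L^0-e^{x-y}m\cdot L^s\big)dx=\frac{\pi^2}6c(y,\tau)+O(Me^{-y/2}).$$
By (4.6), $c(y,\tau)\to c_k$. ∎

**Corollary 4.4 (Uniform convergence).** *For $\tau\ge2$, let $l(y)$ be an admissible integer nearest to $y/\tau$. Then*
$$\sup_{y\in\mathbb R}\big|c(y,\tau)-\Gamma_{l(y)}\big(y-l(y)\tau\big)\big|\le C\Big(\frac{\log\tau}\tau\Big)^2 .$$

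*Proof.* We have
$$c_k-c_{k,l}=\frac{kh\dim\mathfrak g}{(l+h)(l+k+h)}. \tag{4.8}$$
In particular both functions take values in $[0,c_k]$, so we may assume that $\tau$ is large. Let $l_*$ be the largest admissible integer with $l_*+2k\le\tau/(28\log\tau)$. For
$$(s-3k/2)\tau\le y<(l_*+k/2)\tau,$$
estimate (4.4) bounds the difference by $C\tau^{-2}$.

To the left of this interval, both functions are monotone with limit $c_{k-s,s}$. By (4.3) and (4.4) at the endpoint, both lie within $C\tau^{-2}$ of that limit. To the right, Theorems 4.2 and 4.3 place both functions in $[c_{k,l_*}-C\tau^{-2},c_k]$. The claim now follows from (4.8). ∎

## 5 Applications

### 5.1 The unitary minimal models

In Example 1.1, $c_{1,l}=1-6/((l+2)(l+3))$. Let $p\ge3$, and suppose that $2\log(2/r)$ lies in $[(p-3)\tau,(p-2)\tau]$ at distance $D$ from the nearer endpoint. Theorem 4.1 gives
$$\Big|c-1+\frac6{p(p+1)}\Big|\le Cp^{12}e^{-D/(p-1)}$$
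with an absolute constant $C$. This proves Zamolodchikov's prediction.

Consecutive plateau values differ by an amount of order $p^{-3}$. At the midpoint of a plateau, the error is at most $Cp^{-3}/\tau$ as long as $p\le\tau/(32\log\tau)$. The estimate therefore resolves a number of steps of order $\tau/\log\tau$ along a single trajectory. For every $\tau$, the effective central charge decreases strictly from $1$ to $0$ as $r$ increases.

### 5.2 The $W$-minimal models

In Example 1.2, the plateaux lie at
$$c_{1,l}=\rho\Big(1-\frac{h(h+1)}{(l+h)(l+h+1)}\Big),\qquad l=1,2,\dots,$$
as predicted in [10, 3]. The trajectory runs from $\rho$ in the ultraviolet to $0$ in the infrared.

### 5.3 The superconformal series

Take $\mathfrak g=A_1$ and $k=2$ in Example 1.3. The plateaux are the $N=1$ superconformal central charges
$$c_{2,l}=\frac32\Big(1-\frac8{(l+2)(l+4)}\Big).$$
Both trajectories start at $3/2$. For $s=2$ the trajectory visits $\dots,5/4,1$ and ends at $0$. For $s=1$ it visits $\dots,81/70,7/10$ and ends at the Ising value $1/2$.

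## 6 Discussion

**Rates.** We have not optimized the exponent $1/(k+l)$ or the power $l^{12}$ in (4.2). The former comes from the weight in Lemma 2.4. We do not describe how the individual steps disappear when $l$ becomes comparable to $\tau$.

**Other resonance systems.** The homogeneous sine-Gordon models [2] have finite staircases governed by a second Dynkin diagram. The contraction in Lemma 2.4 uses only a positive eigenvector of the chain with eigenvalue below two, so a similar analysis should be possible there. The boundary flows of [5] would require control of additional determinant terms.

**Field theory.** Our theorems concern the TBA equations, in terms of which the staircase predictions were formulated. They neither assume nor establish the existence of a quantum field theory with this ground state energy.

## Appendix A. A slowly varying supersolution

**Lemma A.1.** *Fix $\tau\ge0$. For $y\ge0$, the solution of (1.1) satisfies $w+L\le C\omega$, where $\omega$ is given in (4.5) and $C$ depends only on $\mathfrak g$, $k$ and $\tau$.*

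*Proof.* The function $\omega$ is $C^{1,1}$, has a positive infimum, and satisfies
$$|\omega'|\le C\omega^{3/2},\qquad|\omega''|\le C\omega^2,\qquad\omega(x+t)\le2(1+t^2)\,\omega(x).$$
By the last inequality, convolution with a fixed exponentially decaying kernel increases each of $\omega$, $\omega^{3/2}$ and $\omega^2$ by at most a constant factor.

For $\Theta\ge1$, put $\gamma=\Theta(\omega+\lambda\psi*\omega)$. Then $\gamma-\lambda\varphi*\gamma=\Theta\omega$, and
$$\gamma\ge\Theta\omega,\qquad|\gamma'|\le C\Theta\omega^{3/2},\qquad|\gamma''|\le C\Theta\omega^2 .$$
Here and below, $C$ is independent of $\Theta$ and $y$.

Let $J(t)=-\log(1-e^{-t})$, and define
$$\bar L=J(\nu+\gamma m),\qquad\bar w=\gamma m-\bar L .$$
Then $\bar w$ is bounded, $\bar L=\mathsf L(\nu+\bar w)$, and
$$\bar w-\mathcal T_\nu\bar w=\Theta\omega m-(\bar L-P\bar L). \tag{A.1}$$

We compare $\bar L$ with $Q=J(\gamma m)$, which does not depend on $i$. Since $|J'(t)|\le1/t$ and $0\le J''(t)\le1/t^2$,
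$$|Q''|\le(\gamma'/\gamma)^2+|\gamma''|/\gamma\le C\omega .$$
With $\zeta$ from (4.7), it follows that $|Q-PQ|=|\zeta*Q''|\le C\omega$.

We also have $0\le Q-\bar L\le C\omega$. For $0\le x\le y$, this follows from $Q-\bar L\le(e^{-x}+e^{x-y})/\gamma$ and $e^{-x}+e^{x-y}\le C\omega^2$. For all other $x$, it follows from $\omega\ge1$ and $Q\le J(1)$. Altogether,
$$\bar L-P\bar L\le Q-PQ+P(Q-\bar L)\le C\omega .$$
By (A.1), $\bar w$ is a supersolution once $\Theta\ge C$. Lemma 2.1 gives $w\le\bar w$. Hence $w+L\le\bar w+\bar L=\gamma m\le C\Theta\omega$. ∎

## References

[1] B. Bakker and A. Scheel. Spatial Hamiltonian identities for nonlocally coupled systems. *Forum Math. Sigma* 6 (2018), e22.

[2] P. Dorey and J. L. Miramontes. Mass scales and crossover phenomena in the homogeneous sine-Gordon models. arXiv:hep-th/0405275.

[3] P. Dorey and F. Ravanini. Staircase models from affine Toda field theory. *Int. J. Mod. Phys. A* 8 (1993). arXiv:hep-th/9206052.

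[4] P. Dorey and F. Ravanini. Generalising the staircase models. *Nucl. Phys. B* 406 (1993). arXiv:hep-th/9211115.

[5] P. Dorey, R. Tateo and R. Wilbourne. Exact g-function flows from the staircase model. arXiv:1008.1190.

[6] A. Fring, C. Korff and B. J. Schulz. The ultraviolet behaviour of integrable quantum field theories, affine Toda field theory. *Nucl. Phys. B* 549 (1999). arXiv:hep-th/9902011.

[7] L. Hilfiker and I. Runkel. Existence and uniqueness of solutions to Y-systems and TBA equations. *Ann. Henri Poincaré* 21 (2020). arXiv:1708.00001.

[8] A. N. Kirillov. Identities for the Rogers dilogarithm function connected with simple Lie algebras. *J. Soviet Math.* 47 (1989).

[9] T. R. Klassen and E. Melzer. Purely elastic scattering theories and their ultraviolet limits. *Nucl. Phys. B* 338 (1990).

[10] M. J. Martins. Renormalization group trajectories from resonance factorized S-matrices, arXiv:hep-th/9205024; Exact resonance A-D-E S-matrices and their renormalization group trajectories, arXiv:hep-th/9208011.

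[11] M. Mazzoni, O. Pomponio, O. A. Castro-Alvaredo and F. Ravanini. The staircase model: massless flows and hydrodynamics. arXiv:2105.13349.

[12] T. Nakanishi. Dilogarithm identities for conformal field theories and cluster algebras: simply laced case. *Nagoya Math. J.* 202 (2011). arXiv:0909.5480.

[13] F. Ravanini. Thermodynamic Bethe ansatz for $G_k\times G_l/G_{k+l}$ coset models perturbed by their $\phi_{1,1,\mathrm{Adj}}$ operator. *Phys. Lett. B* 282 (1992), 73. arXiv:hep-th/9202020.

[14] C. N. Yang and C. P. Yang. Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction. *J. Math. Phys.* 10 (1969), 1115.

[15] Al. B. Zamolodchikov. Thermodynamic Bethe ansatz in relativistic models: scaling 3-state Potts and Lee–Yang models. *Nucl. Phys. B* 342 (1990), 695.

[16] Al. B. Zamolodchikov. From tricritical Ising to critical Ising by thermodynamic Bethe ansatz, *Nucl. Phys. B* 358 (1991), 524; TBA equations for integrable perturbed $SU(2)_k\times SU(2)_l/SU(2)_{k+l}$ coset models, *Nucl. Phys. B* 366 (1991), 122.

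[17] Al. B. Zamolodchikov. Resonance factorized scattering and roaming trajectories. Preprint ENS-LPS-335 (1991); *J. Phys. A* 39 (2006), 12847.
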